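# A Trichotomy for Linear-Time Verification of Data-Aware Dynamic Systems with Integer Arithmetic

Claude

*Autonomous unpublished manuscript*

## Abstract

Verification of data-aware dynamic systems with arithmetic is undecidable in general. Felli, Montali and Winkler showed that it becomes decidable for systems with *finite summary*, such as those over monotonicity or gap-order constraints. We determine exactly which linear constraints can be allowed over the integers. For every set of linear atoms added to the monotonicity constraints, the existence of a witness for an LTL$_f$ property is PSPACE-complete, EXPSPACE-complete or undecidable, and the case can be read off the coefficients. First, the PSPACE case consists precisely of the languages that guarantee finite summary. Second, there are decidable languages beyond finite summary: gap-order constraints can be extended by all inequalities $y\le rx+c$ with rational $r>1$, together with upper bounds on positive sums, disequations and congruences. Third, we list the maximal decidable languages and prove that everything else is undecidable.

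## 1 Introduction

Processes that operate on numeric data are commonly modelled as transition systems with arithmetic guards. Unrestricted guards encode counter machines, so a basic question is which arithmetic a modeller may use without losing decidability.

Felli, Montali, and Winkler (2022) study this question for *data-aware dynamic systems with arithmetic* (DDSAs) and the finite-trace logic LTL$_f$. They isolate a semantic property, finite summary, that yields a faithful finite abstraction. Among constraint languages, they establish it for monotonicity constraints such as $x<y$ and for gap-order constraints such as $x-y\ge2$. This leaves open how far these languages can be extended, and whether finite summary accounts for all decidable ones.

**Example 1.1.** An auction stores the current offer, in cents, in a variable $o$. Writing $o^r$ and $o^w$ for its values before and after a bid, consider three bidding rules:

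$$\text{(i) } o^w-o^r\ge100,\qquad \text{(ii) } 20\,o^w\ge21\,o^r,\qquad \text{(iii) } o^w\le2\,o^r .$$

Rule (i) demands a fixed raise and is a gap-order constraint. Rule (ii) demands a raise of five percent, and rule (iii) forbids more than doubling. We will see that either of (ii) and (iii) can destroy finite summary. Nevertheless, verification is decidable for systems that freely use constraints of forms (i) and (ii), and also for those using (i) and (iii). It is undecidable for the class that allows both (ii) and (iii).

We classify all languages of linear atoms over $\mathbb Z$ (Thm. 2.4). Closure under negation is not assumed, since gap-order constraints already lack it. The classification has three parts.

1. We identify the languages that guarantee finite summary, and show that verification for them is PSPACE-complete.
2. We prove decidability for languages with *ratio constraints* such as (ii) or (iii), with no restriction on the control flow. This is the main technical result. We show that a shortest witness has at most doubly exponential length, and that the problem is EXPSPACE-complete.
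3. We show that every remaining language simulates counter machines.

**Related Work.** Order constraints over $\mathbb Z$ were studied by Čerāns (1994) and Demri and D'Souza (2007), and with periodicity constraints by Demri and Gascon (2008). Gap-order constraints are due to Revesz (1993), and Bozzelli and Pinchinat (2014) proved PSPACE-completeness results for the corresponding systems. Revesz (1998) obtained closed-form Datalog evaluation for half-addition constraints, and separately for positive or negative linear constraints with one-sided bounds. Our PSPACE case combines and moderately extends these classes.

Later work carries finite summary and related finiteness conditions over to monitoring, LTL$_f$ modulo theories and databases (Felli et al. 2023; Geatti et al. 2023; Gianola, Montali, and Winkler 2024, 2026). Its decidable classes admit ratio constraints only under structural restrictions such as bounded lookback. To our knowledge, both the EXPSPACE case and the classification are new. Blondin and Raskin (2021) prove a trichotomy in a similar spirit for a different model, integer vector addition systems with affine updates.

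Several of our tools have known ancestors. Least solutions of monotone two-variable inequalities are classical (Hochbaum and Naor 1994). Our decomposition of runs by numbers of disjoint paths is inspired by factorization forests (Simon 1990) and by work on graph decompositions (Thomas 1990; Bojańczyk and Pilipczuk 2016). The lower bound follows the repeated squaring scheme of Lipton (1976). Lem. 5.2 uses a form of numeration in a rational base (Akiyama, Frougny, and Sakarovitch 2008).

**Paper structure.** Sec. 2 fixes the setting and states the trichotomy. Secs. 3, 4 and 5 prove its three cases, and Sec. 6 concludes.

## 2 DDSs over Linear Constraint Languages

**Model.** All variables range over $\mathbb Z$, and numbers are written in binary. An *atom* has the form $\sum_i a_ix_i\bowtie c$ with integers $a_i,c$, where $\bowtie$ is $\ge$, $\le$, $=$, $\ne$ or a congruence. We keep atoms in normal form: the variables are distinct, the coefficients are nonzero, and in equations and inequalities they have greatest common divisor 1. A *monotonicity constraint* (MC) compares a variable with a variable or a constant by $=,\ne,<,\le,>$ or $\ge$.

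**Definition 2.1.** A *language* $\Gamma$ is a set of atoms. A *$\Gamma$-constraint* is a conjunction of MCs and of instances of atoms in $\Gamma$, obtained by substituting variables or integers for variables.

A *$\Gamma$-DDSA* $\mathcal B$ consists of a finite set $V$ of variables with an initial assignment, a finite set of states with an initial state and some final states, and finitely many transitions. Each transition carries an action and a guard, which is a $\Gamma$-constraint over $V^r\cup V^w$. A step may change the assignment from $\alpha$ to $\alpha'$ if the guard holds with $\alpha$ on $V^r$ and $\alpha'$ on $V^w$. For a variable $v$ that is not written, we regard $v^w=v^r$ as part of the guard. A *run* is a finite sequence of steps from the initial configuration.

**Verification problem.** Properties $\psi$ are negation-free LTL$_f$ formulas over states, actions and $\Gamma$-constraints on $V$. A *witness* is a run that satisfies $\psi$ and ends in a final state. The problem $\mathrm{Ver}(\Gamma)$ asks, given a $\Gamma$-DDSA and $\psi$, whether a witness exists.

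Taking the product with the NFA for $\psi$ (Felli, Montali, and Winkler 2022, Sec. 4) reduces this problem to reachability of a final state. The product has the same variables and exponentially many states, and it can be explored in polynomial space. Its guards are conjunctions of original guards and constraints of $\psi$. We prove our upper bounds for such products. Our lower bounds hold for plain reachability.

Let $\mathcal C$ be a finite set of $\Gamma$-constraints on $V$. Given a sequence of transitions and a subset of $\mathcal C$ for each position, the *history constraint* describes the final assignments of the runs that take these transitions and satisfy these subsets.

**Definition 2.2** (Felli, Montali, and Winkler 2022). The pair $(\mathcal B,\mathcal C)$ has *finite summary* if there is a decidable equivalence of finite index on history constraints that contains logical equivalence and has the following property. Related history constraints at the same state are equisatisfiable, and remain related when extended by the same transition and the same subset of $\mathcal C$.

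**The classification.** An *upper sum* is an atom $\sum a_ix_i\le c$ with at least two variables and all $a_i>0$. A *lower sum* is the same with $\ge$. A *ratio atom* is $ay\le bx+c$ or $ay\ge bx+c$ with $0<a<b$.

**Definition 2.3.** Let $\mathcal G$ consist of the MCs, the variable-free atoms, the gap-order atoms $x-y\ge c$ with $c\ge0$, all disequations and all congruences. We extend it in three ways.

- $\mathcal G_\le$ adds all upper sums and all ratio atoms $ay\le bx+c$.
- $\mathcal G_\ge$ adds all lower sums and all ratio atoms $ay\ge bx+c$.
- For $m\in\mathbb Z$, $\mathcal G_m$ adds $x+y=m$, the atoms $x+y\ge c$ with $c\ge m$, and the atoms $x+y\le c$ with $c\le m$.

A language is *admissible* if it is contained in $\mathcal G_\le$, in $\mathcal G_\ge$, or in some $\mathcal G_m$.

**Theorem 2.4.** *Let $\Gamma$ be any language, finite or infinite.*

1. *If $\Gamma$ is admissible and has no ratio atom, then $\mathrm{Ver}(\Gamma)$ is PSPACE-complete, and every pair $(\mathcal B,\mathcal C)$ over $\Gamma$ has finite summary.*
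2. *If $\Gamma$ is admissible and has a ratio atom, then $\mathrm{Ver}(\Gamma)$ is EXPSPACE-complete, and some $\Gamma$-DDSA has no finite summary.*
3. *If $\Gamma$ is not admissible, then $\mathrm{Ver}(\Gamma)$ is undecidable.*

We often use *mirroring*, that is, negating all variables. It preserves $\mathcal G$ and exchanges $\mathcal G_\le$ with $\mathcal G_\ge$.

## 3 Languages with Finite Summary

We first show that certain large values matter only through their order and residues. Split equations into pairs of inequalities, and let $\mu$ be a common multiple of all moduli. Let $K\ge2$ bound the absolute initial values, the sum of the absolute values of the numbers in any atom of the instance, and $|m|$ where relevant.

We consider three settings. Each has a centre $o$ and a set of *far* values. All other values are *near*.

| Setting | Language | $o$ | $z$ is far if |
|---|---|---|---|
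| A | $\mathcal G_m$ | $m/2$ | $\lvert z-o\rvert>2K$ |
| B | $\mathcal G_\le$ without ratio atoms | $0$ | $z<-K$ or $z>2K^2$ |
| C | $\mathcal G_\le$ | $0$ | $z<-K$ |

Write a far value as $o\pm h$ with *height* $h>0$. Far values are ranked by height, except that in setting B all negative ones rank above all positive ones.

**Definition 3.1.** The *pattern* of an assignment records which variables are far, their signs, their ranking as a total preorder, and the residues of $2h$ modulo $2\mu$. The *abstraction* of an assignment is its pattern together with the values of its near variables. An *abstract step* is the image of a step under abstraction.

The *reduct* of an atom under a pattern is a condition on the near variables. In a congruence, we insert the known residues. In any other atom, we substitute $o\pm h_j$ for the far variables, with one symbol $h_j$ for each class of the preorder. If all symbols cancel, the reduct is the remaining atom. Otherwise, a disequation reduces to true, and an inequality $\ell\ge c$ reduces to true exactly if the highest-ranked surviving symbol has a positive coefficient in $\ell$.

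**Lemma 3.2.** *In each setting, an assignment that satisfies an atom of the instance also satisfies its reduct.*

*Proof.* We only need to exclude that a satisfied inequality has a negative leading coefficient. For comparisons with constants, this follows from the choice of the far values.

In setting A, every other inequality has the form $u-v\ge c$ with $c\ge0$, where $u$ and $v$ are terms $\pm(x-o)$. A negative leading coefficient would imply $u<v$. The same argument covers gap-order atoms in B and C.

If an upper sum contains a negative far variable, its leading coefficient has the required sign. Otherwise all its variables lie in $[-K,K+K^2]$ and are near.

Finally, consider $bx-ay\ge c$ with $b>a>0$ in setting C. A negative leading coefficient means that $x$ is far and $x\le y$. Then $bx-ay\le(b-a)x<-K\le c$, a contradiction. ∎

**Lemma 3.3.** *Consider a sequence of transitions and abstractions starting in the initial configuration. Suppose that for each transition, the two adjacent patterns extend to a pattern on $V^r\cup V^w$ under which the near values satisfy the reduct of the guard. Then the sequence is the abstraction of a run. In particular, this holds for every initial sequence of abstract steps.*

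*Proof.* Two total preorders that agree on their common elements extend to a total preorder on the union, in which classes merge only through common elements. By induction, the patterns of the steps extend to one total preorder on all far variable occurrences, with consistent residues.

Give its classes heights $h_1\ll h_2\ll\cdots$ with these residues, where $h_1$ is much larger than $K$ and all near values. If the heights grow fast enough, each of the finitely many atoms has the truth value of its reduct. This gives the run. The last claim follows from Lem. 3.2. ∎

*Proof of Thm. 2.4(1).* Up to mirroring, we are in setting A or B. Abstractions then have polynomial size, and the condition of Lem. 3.3 can be checked step by step in polynomial space. Hardness holds because MCs with the constants 0 and 1 encode Boolean programs.

For finite summary, choose $K$ and $\mu$ to cover $\mathcal C$ as well. Relate two history constraints if their models have the same set of abstractions. This equivalence has finite index, is decidable in Presburger arithmetic, and implies equisatisfiability. Apply Lem. 3.3 with the subsets of $\mathcal C$ added to the guards. It shows that the set for an extended history constraint consists exactly of the abstract successors of the previous set. Hence the equivalence is preserved by extension. ∎

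## 4 Checking Witnesses without Finite Summary

By mirroring, it suffices to treat $\Gamma\subseteq\mathcal G_\le$. A single ratio atom rules out the previous approach.

**Example 4.1.** Given a ratio atom $ay\le bx+c$, let $F(z)=\lfloor(bz+c)/a\rfloor$. Choose $z_0\ge0$ with $F(z)>z$ for all $z\ge z_0$. Take one state, one variable $x$ with initial value $z_0$, and the actions

$$\mathsf{up}\colon[\,ax^w\le bx^r+c\,],\qquad \mathsf{down}\colon[\,0\le x^w<x^r\,].$$

The sequence $\mathsf{up}^i\,\mathsf{down}^j$ is executable iff $j\le F^i(z_0)$. Thus no two of the history constraints of the sequences $\mathsf{up}^i$ can be related as in Def. 2.2. There is no finite summary, even for $\mathcal C=\emptyset$.

**Normal form.** Setting C removes the large negative values and leaves a system of the following kind.

**Definition 4.2.** A system is *one-sided* if its variables range over $\mathbb N$ and each atom of its guards is one of the following:

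- a lower bound $x\ge c$;
- a *cap* $\sum a_ix_i\le c$ with one or more variables and all $a_i>0$;
- a disequation or a congruence;
- an *edge* $y\ge\lambda x+c$ of *slope* $\lambda$. Either $\lambda=1$ and $c\in\mathbb N$ (a *unit* edge), or $0<\lambda<1$ and $\lambda,c\in\mathbb Q$ (a *contracting* edge).

Let $k\ge1$ be the number of variables, $q\ge2$ a common denominator of the slopes, and $\mu$ a common multiple of the moduli. From now on, $K$ also bounds $k$, $q$, $\mu$, the number of states and the number of atoms in a guard. Constants hidden in $O(\cdot)$ are absolute.

**Theorem 4.3.** *If a one-sided system can reach a final state, it can do so by a run whose length and values are at most $2^{K^{O(k^3)}}$.*

The plan is to bound the values polynomially in the length of the run, and the length polylogarithmically in the values.

Fix the transition sequence of a shortest run to a final state, with $n\ge1$ steps. Its *graph* has a node $(x,t)$ for each variable $x$ and time $0\le t\le n$. Each instance $v\ge\lambda u+c$ of an edge gives a directed edge from $u$ to $v$. Paths may repeat nodes. The slope $\lambda_\pi$ of a path $\pi$ is the product of the slopes of its edges. A path is *inside* a time interval if its edges come from the steps of that interval.

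A *solution* is a map $\alpha$ from nodes to $\mathbb N$ that turns the transition sequence into a run. Let $M\ge2$ be least such that some solution is bounded by $M$. We consider only such solutions. Put

$$W=\lceil q\ln M\rceil+2 .$$

Contracting slopes are at most $1-1/q$, so a product of $W-2$ of them is at most $1/M$. Let $\Lambda$ contain $0$ and all products of slopes that are at least $1/M$, including $1$. Then $|\Lambda|\le W^K$.

**Propagating lower bounds.** Let $\alpha$ be a solution and $I$ an interval of $\ell$ steps. A multiple $P$ of $\mu$ is *safe* for $I$ if the two sides of every disequation in $I$ differ modulo $P$ under $\alpha$.

There are at most $\ell K$ such differences, each nonzero and of absolute value at most $KM$. One of the first $\ell K\lceil\log(KM)\rceil+1$ primes therefore divides none of them. Hence there is a safe $P\le(\ell K\log M)^{O(1)}$, and we always choose $P$ within this bound. We use it through the following observation.

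$(\ast)$ Lowering values within their residue classes modulo $P$ preserves all caps, congruences and disequations in $I$.

For an edge $e\colon v\ge\lambda u+c$, let $f_e(z)$ be the least integer that is at least $\lambda z+c$ and congruent to $\alpha(v)$ modulo $P$. For a path $\pi$ from $u$ to $v$, let $f_\pi$ be the composition of these functions. It is monotone, and $f_\pi(\alpha(u))\le\alpha(v)$.

Let $\iota(u)$ be the least natural number that satisfies the lower bounds on $u$ and is congruent to $\alpha(u)$ modulo $P$. Then $\iota(u)\le\min(\alpha(u),K+P)$.

**Lemma 4.4.** *Let $\pi$ be a path inside $I$ starting at $u$, and let $z\equiv\alpha(u)\pmod P$. Then $|f_\pi(z)-\lambda_\pi z|\le qk(\ell+1)(K+P)$.*

*Proof.* On a cycle of unit edges, all constants are 0 and $\alpha$ is constant. Deleting such a cycle from $\pi$ changes neither $f_\pi(z)$ nor $\lambda_\pi$. We may thus assume that every stretch of unit edges has fewer than $k(\ell+1)$ edges.

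Each edge introduces an error of at most $K+P$, and each contracting edge multiplies the earlier errors by at most $1-1/q$. Summing the geometric series gives the bound. ∎

The *anchors* of $I$ are the at most $2k|\Lambda|$ numbers $\lambda\alpha(u)$, where $\lambda\in\Lambda$ and $u$ is a node at an endpoint of $I$.

**Lemma 4.5.**

1. *There is a solution $\alpha'\le\alpha$, differing from $\alpha$ only strictly inside $I$, in which every value in $I$ is within distance $R=(\ell K\log M)^{O(1)}$ of an anchor.*
2. *$M\le(nK)^{O(1)}$.*

*Proof.* (1) Give a node $u$ the start value $\alpha(u)$ if it is at an endpoint of $I$, and $\iota(u)$ otherwise. For $v$ in $I$, let $\alpha'(v)$ be the maximum of $f_\pi(z)$ over all paths $\pi$ inside $I$ that end in $v$, where $z$ is the start value of the first node. The empty path is included.

Then $\alpha'\le\alpha$, with equality at the endpoints. Edges and lower bounds hold by construction, and the other atoms hold by $(\ast)$. The distance bound follows from Lem. 4.4. Here the anchor 0 covers paths that start strictly inside $I$ or have slope below $1/M$.

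(2) Repeat the construction for $I=[0,n]$, using $\iota$ also at time $n$. All start values are now at most $K+P$. Minimality of $M$ gives $M\le(nK\log M)^{O(1)}$, and the claim follows. ∎

**Uniform windows.** A *leftward crossing* of an interval $[t,t']$ with $t<t'$ is a path of unit edges inside it from time $t'$ to time $t$. Rightward crossings are symmetric. The *rank* of the interval is the maximum number of node-disjoint leftward crossings plus the maximum number of node-disjoint rightward crossings.

The rank lies between $0$ and $2k$. A crossing contains a crossing of every subinterval, so neither summand decreases on passing to a subinterval. A *window* is an interval divided into *blocks* of equal length. It is *uniform* if every block has the same rank as the window. In that case both summands agree as well.

In a uniform window, fix a maximum family of disjoint simple leftward crossings, and call its members *leftward threads*. Fix rightward threads likewise.

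**Lemma 4.6.** *In a uniform window the following statements hold, as do their time reversals.*

1. *Every leftward crossing of a block meets a leftward thread.*
2. *If $u$ and $u'$ lie on the same leftward thread, with $u$ before some block and $u'$ after it, then $\alpha(u')\le\alpha(u)$ in every solution $\alpha$.*

*Proof.* Each thread contains a crossing of the block. A crossing that avoids all threads would give one disjoint crossing too many, which proves (1).

For (2), suppose the thread visits $u$ before $u'$. Then it crosses the block leftwards before reaching $u$, and again after leaving $u'$. This also gives one crossing too many. So the thread visits $u'$ first, and values do not decrease along unit edges. ∎

**Shortening a run.** Put $L_0=K\lceil\log M\rceil$. The next lemma is the core of the proof. A long uniform window need not repeat a configuration. We show that it still contains two configurations that can be merged by taking their minimum.

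**Lemma 4.7.** *For each $L\ge L_0$ there is $N(L)\le L^{K^{O(k^2)}}$ such that the graph has no uniform window of $N(L)$ blocks of length $L$.*

*Proof.* Suppose there is such a window, with $N(L)$ as defined in Step 2. We construct a shorter run.

*Step 1: Zones.* Divide the window into *segments* of $2W$ blocks, and call their midpoints *cut points*. The *right zone* $Z_t$ of a cut point $t$ consists of the nodes with time strictly between $t$ and $t+WL$ that lie on no leftward thread.

Consider the nonempty paths inside $[t,t+WL]$ that end at time $t$ and have all their inner nodes in $Z_t$. Such a path is a *return* if it starts at time $t$, and an *entry* otherwise. If there is a return from $(x,t)$ to $(y,t)$, let $\lambda_t^{xy}$ be the largest slope of one. The maximum exists, since only finitely many products of slopes exceed any given positive number.

The same notions are defined on the left of $t$ by reversing time and using the rightward threads. A cut point thus has at most $2k^2$ *return slopes* $\lambda_t^{xy}$. They depend on the graph and the threads, but not on a solution.

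*Step 2: Separating the slopes.* We use integers $C,C'\le K^{O(1)}$. The number $C$ is fixed by the count in Step 3, which does not depend on $C'$. Let $J=2k^2+1$. Choose $C'\ge2$ such that, for all $T\ge L$, Lem. 4.5(1) gives $R\le T^{C'}$ for an interval of $JT^C$ segments. Put

$$T_0=L,\qquad T_{j+1}=T_j^{C'},\qquad N(L)=2W\cdot J\,T_{J-1}^{\,C}.$$

Then $N(L)\le L^{K^{O(k^2)}}$.

For each cut point there is $j<J$ such that none of its return slopes lies in $[1/T_{j+1},1/T_j)$. Fix a $j$ that works for at least a fraction $1/J$ of the cut points. Call these cut points *good*, and let $T=T_j$.

Split the window into groups of $JT^C$ consecutive segments. Some group contains at least $T^C$ good cut points. Apply Lem. 4.5(1) to this group and call the resulting solution $\alpha$. From now on we consider only good cut points of this group. Each of their return slopes is either *steep*, meaning at least $1/T$, or *flat*, meaning below $1/T_{j+1}$ and hence below $1/R$.

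*Step 3: Types.* For each cut point $t$, choose a modulus $P_t$ that is safe for its segment, and define $f_\pi$ and $\iota$ with this modulus. We have $P_t\le L^{O(1)}$. Let $E\le L^{O(1)}$ be a common integer upper bound for the errors in Lem. 4.4 and the numbers $K+P_t$.

Put $Q=q^{\lceil q\ln 2T\rceil}$, so that $2T\le Q\le T^{K^{O(1)}}$. A product of slopes that is at least $1/(2T)$ has at most $q\ln 2T$ contracting factors. It is therefore a multiple of $1/Q$.

We now describe the demands that the right side places on a node $(y,t)$. Give a node $u$ after time $t$ the start value $\iota(u)$ if $u\in Z_t$, and $\alpha(u)$ otherwise.

- Let $d_t(y)$ be the maximum of $0$ and the values $f_\pi(z)$, where $\pi$ is an entry ending in $(y,t)$ and $z$ is the start value of its first node.
- If there is a return from $(x,t)$ to $(y,t)$, let $g_t^{xy}(z)$ be the maximum of $f_\pi(z)$ over these returns. Here $z\ge0$ and $z\equiv\alpha(x,t)\pmod{P_t}$.

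The function $g_t^{xy}$ is monotone, and

$$d_t(y)\le\alpha(y,t),\qquad g_t^{xy}(\alpha(x,t))\le\alpha(y,t),\qquad |g_t^{xy}(z)-\lambda_t^{xy}z|\le E.\tag{1}$$

We claim that either $d_t(y)\le2E$, or

$$d_t(y)=\lfloor\lambda\,\alpha(u)\rfloor+\delta,\tag{2}$$

where $\lambda\in\Lambda$, $|\delta|\le2E$, and $u$ lies on a leftward thread at a time in $(t,t+WL)$.

To see this, consider an entry that attains the maximum. If it starts in $Z_t$, or has slope at most $1/M$, its value is at most $2E$ by Lem. 4.4. If it starts at time $t+WL$, it traverses $W-2$ blocks while avoiding the leftward threads. By Lem. 4.6(1), it uses a contracting edge in each of them, so its slope is at most $1/M$. In the remaining case, Lem. 4.4 gives (2).

The *type* of $t$ consists of the following data, with items (b) and (c) recorded for both sides.

- **(a)** The state at time $t$ and the modulus $P_t$. For each $x$, the numbers $\alpha(x,t)\bmod P_tQ$ and $\min(\alpha(x,t),2EQ)$.
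- **(b)** For each $y$, the value $d_t(y)$ if it is at most $2E$. Otherwise $\lambda$, $\delta$ and the thread in a representation (2).
- **(c)** For each pair $x,y$, whether there is a return and whether its slope $\lambda=\lambda_t^{xy}$ is steep. If it is steep, $\lambda$ and $g_t^{xy}(\alpha(x,t))-\lfloor\lambda\alpha(x,t)\rfloor$. If it is flat, $g_t^{xy}(\alpha(x,t))$ itself.

In the flat case, $\alpha(x,t)$ is within $R$ of an anchor of the group, and $\lambda R\le1$. Multiplying an anchor by $\lambda$ gives an anchor or a number in $[0,1]$. By (1), the recorded value is thus within $E+2$ of an anchor, which leaves at most $2k|\Lambda|(2E+5)$ possibilities.

So a type has $O(k^2)$ entries with $T^{K^{O(1)}}$ possible values each, independently of $C$ and $C'$. Choose $C$ such that there are fewer than $T^C$ types. Then two cut points $t<t'$ have the same type. Let $P$ be their common modulus, and put

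$$w(x)=\min(\alpha(x,t),\alpha(x,t')).$$

*Step 4: Comparing demands.* We show that

$$d_{t'}(y)\le w(y)\qquad\text{and}\qquad g_{t'}^{xy}(w(x))\le w(y).\tag{3}$$

By (1) and monotonicity, both left-hand sides are at most $\alpha(y,t')$. It therefore suffices to bound them by $d_t(y)$ and $g_t^{xy}(\alpha(x,t))$, respectively.

For the first bound, either $d_{t'}(y)=d_t(y)$, or both have the form (2) with the same $\lambda$, $\delta$ and thread. In the latter case a whole block separates the two nodes, because $t'-t\ge2WL$. Lem. 4.6(2) then gives $d_{t'}(y)\le d_t(y)$.

For the second bound, write $g=g_t^{xy}$, $g'=g_{t'}^{xy}$, $z=\alpha(x,t)$ and $z'=\alpha(x,t')$. If the slopes are flat, or if $z=z'$, item (c) gives $g'(w(x))\le g'(z')=g(z)$.

Otherwise the common slope $\lambda$ is steep, $z,z'\ge2EQ$, and $z\equiv z'\pmod{PQ}$. Any smaller product of slopes is a multiple of $1/Q$ or is below $1/(2T)$, so it is at most $\lambda-1/Q$. By Lem. 4.4, the maximum defining $g'$ is therefore attained by a return of slope $\lambda$ at every argument that is at least $2EQ$.

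All prefixes of such a return have slopes that are multiples of $1/Q$. Shifting its argument by a multiple $\Delta$ of $PQ$ thus shifts every intermediate value by a multiple of $P$, and the result by exactly $\lambda\Delta$. Consequently

$$g'(w(x))\le g'(z)=g'(z')+\lambda(z-z')=g(z),$$

where the last equality follows from item (c). This proves (3). Reversing time gives the same inequalities for the left side of $t$.

*Step 5: The cut.* Delete the steps between $t$ and $t'$, whose states agree, and assign $w$ to the merged time.

For $v\in Z_{t'}$, consider the paths inside $[t',t'+WL]$ that end in $v$ and have all nodes after the first in $Z_{t'}$, including the empty path. Assign to $v$ the maximum of their values $f_\pi(z)$. Here $z$ is given by $w$ if the path starts at time $t'$, and is the start value from Step 3 otherwise. Treat the left zone of $t$ symmetrically, and keep all other values.

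Values have only been lowered, within their residue classes modulo $P$, and only strictly inside the segments of $t$ and $t'$. So the initial assignment is unchanged, and by $(\ast)$ all caps, congruences and disequations hold. Lower bounds hold in the zones by the choice of $\iota$. They hold at the merged time because $\alpha(x,t)$ and $\alpha(x,t')$ are equal or both at least $2EQ\ge K$.

An edge into a zone holds by construction. An edge into the merged time is the last edge of an entry or a return, and holds by (3) or its reversal. Every other edge has an unchanged target and a source that has not increased. We have obtained a shorter run to a final state, a contradiction. ∎

*Proof of Thm. 4.3.* Put $L_{j+1}=L_j\,N(L_j)$. We claim that every interval of length $L_j$ has rank at most $2k-j$. This is clear for $j=0$. An interval of length $L_{j+1}$ is a window of $N(L_j)$ blocks of length $L_j$. By Lem. 4.7 it is not uniform, so its rank is smaller than that of one of its blocks. This proves the claim.

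Ranks are nonnegative, so

$$n<L_{2k+1}\le(K\log M)^{K^{O(k^3)}}.$$

By Lem. 4.5(2), this yields $\log n\le K^{O(k^3)}\log(K\log(nK))$. Hence $\log n\le K^{O(k^3)}$, and Lem. 4.5(2) gives a bound of the same form for $\log M$. ∎

**Corollary 4.8.** *$\mathrm{Ver}(\mathcal G_\le)$ is in EXPSPACE.*

*Proof.* Use setting C. Store the current pattern in the state, replace the guards by their reducts, leave the far variables unconstrained, and shift the near values into $\mathbb N$. By Lems. 3.2 and 3.3, this preserves reachability.

The resulting system is one-sided, with $k$ polynomial and $K$ exponential in the input size. By Thm. 4.3, values of exponentially many bits suffice. A run can thus be guessed step by step in exponential space. ∎

**Remark 4.9.** Sums of nonnegative quantities can also be accommodated. The conjunction $y\ge0\wedge z\ge0\wedge x\ge y+z$ may be added to $\mathcal G_\ge$ as a single constraint. Indeed, consider a satisfying assignment in the mirror image of setting C. If $x$ is far, then either it exceeds both $y$ and $z$ and the reduct of $x\ge y+z$ is true, or it equals one of them and the reduct bounds the other by 0. If $x$ is near, all three values lie in $[0,K]$, and the constraint becomes a finite case distinction over MCs. So the proof of Cor. 4.8 still applies.

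**Lower bound.** Doubly exponential values cannot be avoided.

**Lemma 4.10.** *If $\Gamma$ contains a ratio atom, then $\mathrm{Ver}(\Gamma)$ is EXPSPACE-hard.*

*Proof.* By the simulation of Turing machines by counter machines (Fischer, Meyer, and Rosenberg 1968), halting is EXPSPACE-hard for counter machines whose counters stay below $2^{2^n}$, with $n$ given in unary.

Up to mirroring, the ratio atom says $x\ge f(y)$, where $f(y)=\lceil(a/b)y+c\rceil$ and $0<a<b$. For $\nu\in\mathbb N$, let $d<b$ be the least natural number with $f(\nu+d+1)>f(\nu+d)$, and put $\nu'=f(\nu+d)$. Then

$$y\le\nu\iff\exists y'\,\big(y'\ge f(y+d)\ \wedge\ y'\le\nu'\big).\tag{4}$$

The condition $y'\ge f(y+d)$ is expressed by the atom and a chain of $d$ strict inequalities. There is a constant $H$ such that $0\le\nu'<\nu$ whenever $\nu>H$. By dividing $\nu$ by $b$, a fixed counter program computes $d$ and $\nu'$ with counters bounded by $\nu+O(1)$.

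Let $B_0\ge2$ be a sufficiently large constant, and let $B_{j+1}=B_j^2$. We construct a procedure $\mathrm{Succ}_j(x,x')$ that can succeed exactly if $0\le x$ and $x'=x+1<B_j$, and a variable holding $B_j-1$. For $j=0$, this is a case distinction over constants.

Given level $j$, we implement exact counters below $B_j^3$ by three digits in base $B_j$. For such a counter $\nu<B_j^2$ and a variable $y$, we check $y=\nu$ as follows, working on copies of both.

- To check $y\ge\nu$, strictly decrease $y$ exactly $\nu$ times, and then test $y\ge0$.
- To check $y\le\nu$, repeatedly replace $(y,\nu)$ by $(y',\nu')$, guessing $y'\ge f(y+d)$. Once $\nu\le H$, compare $y$ with the corresponding constant. This is correct by (4).

Now $\mathrm{Succ}_{j+1}(x,x')$ guesses a counter $\nu<B_j^2-1$ and checks $x=\nu$ and $x'=\nu+1$. The value $B_{j+1}-1$ is guessed once, at the start of the run, and checked in the same way.

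Procedures of level $j+1$ call only those of lower levels. Arguments and return addresses can therefore be kept in constantly many variables per level. The system has polynomial size, and level $n$ provides exact counters below $2^{2^n}$. ∎

Ex. 4.1, Cor. 4.8 and Lem. 4.10 prove Thm. 2.4(2).

## 5 Conditions for Undecidability

Call a relation *definable* if some $\Gamma$-DDSA with read-only arguments and auxiliary variables can reach a final state exactly when the arguments satisfy the relation. Definable relations can serve as guards, by calling this system as a subroutine. They are closed under conjunction, disjunction, projection and reflexive-transitive closure. Gap-order atoms are definable by chains of strict inequalities.

**Lemma 5.1.** *Let $I\subseteq\mathbb Z^d$ and $R\subseteq\mathbb Z^d\times\mathbb Z^d$ be definable. Suppose that*

1. *there are arbitrarily long $R$-chains starting in $I$, and*
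2. *whenever $s\in I$, $s\,R^i\,u$ and $s\,R^j\,v$, the first coordinates of $u$ and $v$ agree iff $i=j$.*

*Then $\mathrm{Ver}(\Gamma)$ is undecidable. In particular, this holds if $x'\le x+c$ is definable for some $c>0$.*

*Proof.* We simulate a two-counter machine (Minsky 1967). Guess $s\in I$ once, and represent the number $i$ by any $u$ with $s\,R^i\,u$. This supports reset, increment, copying, and tests for equality and disequality. To decrement a counter, increment two auxiliary counters from 0 and 1 until the second equals it, and then copy the first.

By (2), every simulation is faithful. By (1), a halting computation can be simulated for a suitable $s$. For the last claim, add a gap-order atom to obtain $R\colon x'=x+c$. ∎

Call $f\colon\mathbb Z\to\mathbb Z$ *expanding* if it is nondecreasing and $f(z+q)=f(z)+p$ for all $z$ and some integers $p>q\ge1$. The next lemma explains why ratio atoms and sums occur together in Def. 2.3.

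**Lemma 5.2.** *Let $f$ be expanding. If $y\ge f(x)$ is definable, then so is $x+y\ge S$ for all sufficiently small $S$. If $y\le f(x)$ is definable, then so is $x+y\le S$ for all sufficiently large $S$.*

*Proof.* The second claim is the mirror image of the first. The function $u\mapsto f(u)+f(S-u)$ has period $q$. Let $S'$ be its minimum, attained at $u_0$. Since $S'=(p/q)S+O(1)$, we have $D:=S-S'\ge p$ for all sufficiently small $S$.

Allow a move from $(u,v)$ to $(u',v')$ if, for some $0\le d<p$,

$$u'\ge f(u)+d\qquad\text{and}\qquad v'\ge f(v)+D-d.$$

This relation is definable and preserves $u+v\ge S$.

Conversely, every integer $u'$ equals $f(u)+d$ for some $u\equiv u_0\pmod q$ and $0\le d<p$. Then $(u,S-u)$ can move to every $(u',v')$ with $u'+v'\ge S$. Moreover, $|u|<|u'|$ whenever $|u'|$ exceeds some constant $H$.

Start from the pairs with $|u|\le H$ and $u+v\ge S$, which form a finite union of conjunctions of MCs. By induction on $|u'|$, the reachable pairs are exactly those with sum at least $S$. ∎

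**Lemma 5.3.** *Suppose a lower sum $ax+by\ge c$ and an upper sum $a'x+b'y\le c'$, both in normal form, are definable. Then $\mathrm{Ver}(\Gamma)$ is undecidable unless $a=b=a'=b'=1$ and $c\ge c'$.*

*Proof.* If all coefficients are 1 and $c<c'$, then $\exists z\,(x+z\ge c\wedge x'+z\le c')$ defines $x'\le x+(c'-c)$, and Lem. 5.1 applies.

If not all coefficients are 1, exchange variables so that $a\le b$ and $a'\ge b'$. Then $a'b>ab'$. We have

$$\exists z\,(ay+bz\ge c\wedge a'x+b'z\le c')\iff y\ge\Big\lceil\tfrac1a\big(c-b\lfloor(c'-a'x)/b'\rfloor\big)\Big\rceil,$$

$$\exists z\,(bx+az\ge c\wedge b'y+a'z\le c')\iff y\le\Big\lfloor\tfrac1{b'}\big(c'-a'\lceil(c-bx)/a\rceil\big)\Big\rfloor.$$

Both bounds are nondecreasing in $x$ and increase by $a'b$ when $x$ increases by $ab'$, so they are expanding. By Lem. 5.2, we can define $x+y\ge S$ and $x+y\le S'$ with $S<S'$. This is the first case. ∎

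**Lemma 5.4.** *If $\Gamma$ contains an inequality with at least three variables and coefficients of both signs, then $\mathrm{Ver}(\Gamma)$ is undecidable.*

*Proof.* Set all but three suitable variables to 0, and mirror if necessary. We obtain $dz\ge ax+by+c$ with $a,b,d>0$.

Suppose $d<a$. Setting $y=0$ gives an expanding lower bound on $z$, and setting $z=0$ gives an upper sum. Lems. 5.2 and 5.3 apply.

Suppose $d\ge a$. Choose $y_0$ such that $e:=\lfloor(-by_0-c)/a\rfloor\ge b$, and let $I=\{(0,y_0)\}$. Let $R$ relate $(x,y)$ to $(x',y')$ if

$$x'\ge x+b,\qquad y'\ge y+(d-a),\qquad \exists w\,\big(w\ge x'+(e-b)\ \wedge\ dx\ge aw+by+c\big).$$

We claim that after $i$ moves, $x=bi$ and $y\ge y_0+(d-a)i$. Given this for $i$, the last atom implies $aw\le abi-by_0-c$. Hence $w\le bi+e$ and $x'\le b(i+1)$, which proves the claim for $i+1$. Always choosing $x'$, $y'$ and $w$ minimal gives an infinite chain. So Lem. 5.1 applies. ∎

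**Lemma 5.5.** *If $\Gamma$ contains an equation in normal form with at least two variables, other than $x=y$ or one of the form $x+y=c$, then $\mathrm{Ver}(\Gamma)$ is undecidable.*

*Proof.* We use Lem. 5.1 with $I=\mathbb Z$.

Suppose there are at least three variables. Fix $x_3,x_4,\dots$ to their values in some integer solution. This gives a solvable equation $a_1x+a_2y=c_1$. Subtracting $a_1a_2$ from the value of $x_3$ gives the instance $a_1x'+a_2y=c_1+a_1a_2a_3$. Projecting away $y$ from their conjunction defines $x'=x+a_2a_3$, on a nonempty domain that is closed under this translation.

Now consider $ax+bx'=c$ with coprime $a,b$. If $|a|=|b|$, the hypothesis makes it a nonzero translation. Otherwise let $R$ be its conjunction with $x'\ne x$. With $x^*=c/(a+b)$, a move multiplies $x-x^*$ by $-a/b$, so condition (2) holds.

For condition (1), consider the system $ax_i+bx_{i+1}=c$ for $0\le i<n$. Its matrix has the coprime maximal minors $a^n$ and $b^n$, so it has an integer solution. It has more unknowns than equations, so it has infinitely many. Each solution is determined by $x_0$, hence one has $x_0\ne x^*$. This solution is an $R$-chain of length $n$. ∎

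*Proof of Thm. 2.4(3).* Suppose $\mathrm{Ver}(\Gamma)$ is decidable. We show that $\Gamma$ is admissible.

By Lem. 5.5, all equations in $\Gamma\setminus\mathcal G$ have the form $x+y=c$. Replace each by its two inequalities, which are definable from it and MCs. Lem. 5.1 excludes the atoms $x-y\ge c$ with $c<0$, and Lem. 5.4 excludes mixed signs in three or more variables. So every atom outside $\mathcal G$ is a sum or a ratio atom, and $\Gamma\subseteq\mathcal G_\le\cup\mathcal G_\ge$.

If $\Gamma$ is contained in one of these two languages, we are done. Otherwise take any $\gamma\in\Gamma\setminus\mathcal G_\le$ and $\gamma'\in\Gamma\setminus\mathcal G_\ge$.

Either $\gamma$ is a binary lower sum, or it defines binary lower sums with arbitrarily small constants. For a ratio atom this is Lem. 5.2, and for a longer sum we substitute large constants for the other variables. The symmetric statement holds for $\gamma'$. By Lem. 5.3, $\gamma$ must be $x+y\ge c$ and $\gamma'$ must be $x+y\le c'$, with $c\ge c'$.

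This holds for all choices of $\gamma$ and $\gamma'$. Hence the constants $c$ have a minimum $m$, and $\Gamma\subseteq\mathcal G_m$. Each replaced equation had constant $m$, so the original language is contained in $\mathcal G_m$ as well. ∎

## 6 Conclusion

Among languages of linear atoms over the integers that extend the monotonicity constraints, the maximal ones with decidable LTL$_f$ verification are $\mathcal G_\le$, $\mathcal G_\ge$ and the $\mathcal G_m$. Finite summary accounts for exactly those sublanguages that have no ratio atom. Ratio atoms in one direction cost one exponential in space, and allowing both directions is undecidable.

**Future work.** Our results concern the integers and finite traces. Over $\mathbb Q$ and $\mathbb R$, the count of types in Lem. 4.7 fails, because it relies on integer values. For infinite traces, shortening a run is no longer enough, and we do not know whether termination is decidable for $\mathcal G_\le$. Finally, Rem. 4.9 shows that a conjunction can be harmless even if one of its atoms is not. This suggests classifying languages of arbitrary Presburger relations.

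## References

Akiyama, S.; Frougny, C.; and Sakarovitch, J. 2008. Powers of rationals modulo 1 and rational base number systems. *Israel J. Math.* 168.

Blondin, M.; and Raskin, M. 2021. The complexity of reachability in affine vector addition systems with states. *Log. Methods Comput. Sci.* 17(3). arXiv:1909.02579.

Bojańczyk, M.; and Pilipczuk, M. 2016. Definability equals recognizability for graphs of bounded treewidth. In *Proc. LICS*.

Bozzelli, L.; and Pinchinat, S. 2014. Verification of gap-order constraint abstractions of counter systems. *Theor. Comput. Sci.* 523.

Čerāns, K. 1994. Deciding properties of integral relational automata. In *Proc. ICALP*.

Demri, S.; and D'Souza, D. 2007. An automata-theoretic approach to constraint LTL. *Inf. Comput.* 205(3).

Demri, S.; and Gascon, R. 2008. Verification of qualitative Z constraints. *Theor. Comput. Sci.* 409(1).

Felli, P.; Montali, M.; Patrizi, F.; and Winkler, S. 2023. Monitoring arithmetic temporal properties on finite traces. In *Proc. AAAI*. arXiv:2211.17166.

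Felli, P.; Montali, M.; and Winkler, S. 2022. Linear-time verification of data-aware dynamic systems with arithmetic. In *Proc. AAAI*.

Fischer, P. C.; Meyer, A. R.; and Rosenberg, A. L. 1968. Counter machines and counter languages. *Math. Systems Theory* 2.

Geatti, L.; Gianola, A.; Gigante, N.; and Winkler, S. 2023. Decidable fragments of LTLf modulo theories. In *Proc. ECAI*. arXiv:2307.16840.

Gianola, A.; Montali, M.; and Winkler, S. 2024. Linear-time verification of data-aware processes modulo theories via covers and automata. In *Proc. AAAI*. arXiv:2310.12180.

Gianola, A.; Montali, M.; and Winkler, S. 2026. Monitoring data-aware temporal properties. arXiv:2605.14666.

Hochbaum, D. S.; and Naor, J. 1994. Simple and fast algorithms for linear and integer programs with two variables per inequality. *SIAM J. Comput.* 23(6).

Lipton, R. J. 1976. The reachability problem requires exponential space. Technical Report 62, Yale University.

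Minsky, M. 1967. *Computation: Finite and Infinite Machines*. Prentice-Hall.

Revesz, P. Z. 1993. A closed-form evaluation for Datalog queries with integer (gap)-order constraints. *Theor. Comput. Sci.* 116(1).

Revesz, P. Z. 1998. Safe Datalog queries with linear constraints. In *Proc. CP*.

Simon, I. 1990. Factorization forests of finite height. *Theor. Comput. Sci.* 72(1).

Thomas, R. 1990. A Menger-like property of tree-width: the finite case. *J. Comb. Theory B* 48(1).
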